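\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,textwidth=15.6cm,textheight=22.1cm,centering]{geometry}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\s}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\HFr}{HF_{\mathrm{red}}}
\newcommand{\Yab}{Y^{\mathrm{ab}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lk}{lk}

\title[L-spaces and torsion growth]{L-spaces, torsion growth,\\ and injectivity radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

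\begin{document}

\begin{abstract}
We show that the abelian Reidemeister torsions of an L-space $Y$ exhibit square-root cancellation: their root mean square is $|H_1(Y)|^{1/2}$, up to a factor linear in the volume of a bounded-geometry metric. Normalized homological torsion is therefore essentially halved on passing from an L-space to its maximal abelian cover, if that cover is a rational homology sphere. For hyperbolic L-spaces converging to $\mathbb H^3$, such covers grow torsion at rate at most $1/12\pi$, half the rate of the $L^2$-torsion. Conversely, hyperbolic rational homology spheres converging to $\mathbb H^3$ with few very small twisted eigenvalues have reduced Heegaard Floer homology of dimension at least $e^{(1/6\pi-o(1))\vol}$.
\end{abstract}

\maketitle

\section{Introduction}

A rational homology sphere $Y$ is an \emph{L-space} when $\HFr(Y)=0$. We take coefficients in $\F=\Z/2$, and we test this condition against the following quantity.

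\begin{definition}
Set $h:=|H_1(Y;\Z)|$. For a nontrivial character $\chi:H_1(Y;\Z)\to U(1)$, let $T(\chi)$ be the absolute value of the Reidemeister torsion of $Y$ twisted by $\chi$, in Turaev's normalization, with $T(\chi):=0$ if $H_*(Y;\C_\chi)\ne0$. The \emph{mean torsion} of $Y$ is
$$M(Y):=\Big(\frac1h\sum_{\chi\neq1}T(\chi)^2\Big)^{1/2}.$$
\end{definition}

\noindent\textbf{Prior Results.} The L-space conjecture \cite{BGW,Juhasz} predicts that an irreducible $Y$ fails to be an L-space exactly when it has a co-oriented taut foliation, and exactly when $\pi_1(Y)$ is left-orderable. L-spaces are best understood in families of Dehn fillings. For one boundary torus, a nontrivial interval of L-space slopes is determined by Turaev torsion \cite{RR}, and S.~D.~Rasmussen \cite{Ras} describes L-space regions for satellites by torus links and algebraic links. For closed manifolds, torsion is tied to correction terms by a formula of Rustamov \cite{Rustamov} (see also \cite{Nicolaescu}), which Greene and Watson \cite{GW} used to obstruct quasi-alternating links. On the geometric side, Lin and Lipnowski showed that a large spectral gap on coexact 1-forms forces a hyperbolic rational homology sphere to be an L-space \cite{LL1}, and they bounded correction terms by geometric and spectral data \cite{LL2}.

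\smallskip
\noindent\textbf{Present Motivation.} Hyperbolic manifolds of large injectivity radius lie beyond these methods. Each bounded part of such a manifold sits in a ball, so no small submanifold can account for its Floer homology. Rational homology spheres of this kind exist \cite{CD,BE}, and it is natural to ask whether they can be L-spaces. Bergeron and Venkatesh \cite{BV} expect congruence examples to satisfy $\log h\sim \vol/6\pi$. We show that the analogous growth for twisted torsion is incompatible with the L-space condition.

\smallskip
\noindent\textbf{Methods.} Parseval's identity converts Rustamov's formula into an estimate for $M(Y)$. To use it, we need a bound on correction terms which does not involve a spectral gap, and this comes from comparing the index and energy of Seiberg--Witten trajectories. The Cheeger--M\"uller theorem then relates both $h$ and $M(Y)$ to the volume.

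\smallskip
\noindent\textbf{Results.} The theorems below are unconditional, but they fall short of deciding whether hyperbolic L-spaces have bounded injectivity radius, and they produce no foliations or orders. They reduce that question to an estimate on small eigenvalues, in which Floer homology plays no part. We do not know that estimate for any congruence tower.

\subsection{Square-root cancellation}
Fix $\varepsilon>0$ and numbers $K_0,K_1,\dots$. A metric has \emph{bounded geometry} if $\inj\geq\varepsilon$ and $|\nabla^j\mathrm{Rm}|\le K_j$ for all $j$. Hyperbolic metrics with $\inj\ge\varepsilon$ are the main example. The letters $C$ and $c$ denote positive constants depending only on these bounds, and $V:=\vol(Y)$.

\begin{theorem}\label{thm:sqrt}
If $Y$ is a rational homology sphere with a metric of bounded geometry, then
$$M(Y)\;\le\;\dim\HFr(Y)+CV\sqrt h .$$
If $h>1$, then also $M(Y)\ge\sqrt h/12$. In particular, an L-space with $h>1$ satisfies
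$$\tfrac1{12}\sqrt h\;\le\;M(Y)\;\le\;CV\sqrt h .$$
\end{theorem}

Thus L-spaces have the least mean torsion that their first homology allows, up to a factor linear in the volume.

\subsection{Large injectivity radius}
Closed hyperbolic 3-manifolds $Y_n$, of volumes $V_n$, \emph{converge to $\mathbb H^3$} if $\inj(Y_n)\ge\varepsilon$ and, for each $R$, the points of injectivity radius below $R$ have volume $o(V_n)$. This is uniformly discrete Benjamini--Schramm convergence \cite{7s}. It holds whenever $\inj(Y_n)\to\infty$.

Let $\lambda_j(\chi)$ be the eigenvalues of the Laplacian on coclosed 1-forms with coefficients in $\C_\chi$. For $\delta>0$, define the \emph{small-eigenvalue defects}
$$S_\delta(\chi):=\sum_{\lambda_j(\chi)<\delta}\log\frac{\delta}{\lambda_j(\chi)}\in[0,\infty],
\qquad
\bar S_\delta(Y):=\frac1h\sum_\chi S_\delta(\chi),$$
where the average includes the trivial character.

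\begin{theorem}\label{thm:thick}
Suppose the hyperbolic rational homology spheres $Y_n$ converge to $\mathbb H^3$. Fix $\delta>0$.
\begin{itemize}
\item[$(i)$] If $\sigma:=\limsup \bar S_\delta(Y_n)/V_n<\frac1{6\pi}$, then
$$\liminf_{n\to\infty}\frac{\log\dim\HFr(Y_n)}{V_n}\;\ge\;\frac1{6\pi}-\frac\sigma2 .$$
\item[$(ii)$] If every $Y_n$ is an L-space, then $\liminf \bar S_\delta(Y_n)/V_n\ge\frac1{6\pi}$.
\end{itemize}
\end{theorem}

\noindent\textbf{Remarks.} The Plancherel measure of $\mathbb H^3$ predicts a defect of $O(\sqrt\delta\,)$ per unit volume. Part $(ii)$ says that for L-spaces the defect stays above $1/6\pi$ however small $\delta$ is. An excess of small eigenvalues is the known obstacle to proving torsion growth \cite{BV}, and it does occur for some sequences \cite{BD}.

\subsection{Abelian covers}
Write $\Yab$ for the maximal abelian cover of $Y$, which has degree $h$. The results above have purely homological forms.

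\begin{cor}\label{cor:halve}
Suppose $Y$ is an L-space with a metric of bounded geometry, and $b_1(\Yab)=0$. Then
$$\frac{\log|H_1(\Yab)|}{\vol(\Yab)}\;\le\;\frac12\cdot\frac{\log|H_1(Y)|}{\vol(Y)}+\frac{\log V+C}{V}.$$
\end{cor}

\begin{cor}\label{cor:growth}
Suppose the hyperbolic rational homology spheres $Y_n$ converge to $\mathbb H^3$, that $b_1(\Yab_n)=0$, and that
$$\rho:=\liminf_{n\to\infty}\frac{\log|H_1(\Yab_n)|}{\vol(\Yab_n)}>\frac1{12\pi}.$$
Then $\dim\HFr(Y_n)\ge e^{(\rho-o(1))V_n}$. In particular, only finitely many $Y_n$ are L-spaces.
\end{cor}

\begin{cor}\label{cor:double}
Suppose $Y$ is an L-space with a metric of bounded geometry, and set $r:=\dim H_1(Y;\F)$. Then at most $CV^2(h/2^r)^2$ of the $2^r-1$ connected double covers of $Y$ are rational homology spheres.
\end{cor}

For instance, if $H_1(Y)\cong(\Z/2)^r$, then all but $CV^2$ double covers have $b_1>0$.

\subsection{Organization}
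Section \ref{s:conv} fixes conventions and states the results on torsion that we quote. Section \ref{s:d} bounds correction terms, and Section \ref{s:sqrt} proves Theorem \ref{thm:sqrt}. Section \ref{s:thick} estimates analytic torsion and proves Theorem \ref{thm:thick}. Section \ref{s:covers} proves the three corollaries.

\section{Torsion conventions}\label{s:conv}

Throughout, $Y$ is an oriented rational homology sphere and $H:=H_1(Y;\Z)$. We use additive notation for the action of $H$ on $\mathrm{Spin}^c(Y)$.

\subsection{Turaev torsion}
The torsion function $\tau:\mathrm{Spin}^c(Y)\to\Q$ has sum zero and satisfies
\begin{equation}\label{eq:fourier}
\Big|\sum_{a\in H}\tau(\s+a)\chi(a)\Big|=T(\chi)\qquad(\chi\ne1).
\end{equation}
Its second differences recover the linking form:
\begin{equation}\label{eq:link}
\tau(\s+a+b)-\tau(\s+a)-\tau(\s+b)+\tau(\s)\equiv-\lk(a,b)\pmod \Z .
\end{equation}
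See \cite{Turaev} for both facts. In this normalization, the nontrivial character of $\mathbb{RP}^3$ has $T=\frac14$.

Write $e(\s)$ for the Euler characteristic of $\HFr(Y,\s)$, and $d(\s)$ for the correction term.

\begin{theorem}[Rustamov \cite{Rustamov}]\label{thm:rus}
The quantity $e(\s)-\frac12d(\s)+\tau(\s)$ is independent of $\s$.
\end{theorem}

The combination $e-\frac12d$ is a renormalized Euler characteristic of $HF^+$, so it does not depend on the coefficient field.

\subsection{Analytic torsion}
Let $\Delta_{p,\chi}$ be the Laplacian on $\C_\chi$-valued $p$-forms, and let $\Delta^*_\chi$ be its restriction to coclosed 1-forms. Set
$$\mathcal A(\chi):=\tfrac12\log\det\Delta^*_\chi-\log{\det}'\Delta_{0,\chi},$$
using zeta-regularized determinants, where the prime omits the zero eigenvalue. The Cheeger--M\"uller theorem \cite{Cheeger,Muller} gives
\begin{equation}\label{eq:CM}
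\mathcal A(1)=\log(h/V),\qquad \mathcal A(\chi)=\log T(\chi)\quad\text{for acyclic }\chi .
\end{equation}
A nontrivial $\chi$ is acyclic if and only if $\Delta^*_\chi$ has no kernel.

\begin{lemma}\label{lem:cover}
If $b_1(\Yab)=0$, then $|H_1(\Yab)|=h^2\prod_{\chi\neq1}T(\chi)$.
\end{lemma}

\begin{proof}
Every nontrivial character is acyclic, and the spectra of $\Yab$ are the unions of the twisted spectra of $Y$. Applying \eqref{eq:CM} to both manifolds gives
$|H_1(\Yab)|/(hV)=(h/V)\prod_{\chi\ne1}T(\chi)$.
\end{proof}

\section{Correction terms and volume}\label{s:d}

In this section, $O(V)$ denotes a quantity of absolute value at most $CV$. Bounded geometry gives $V\ge c$, so this notation absorbs constants.

\begin{prop}\label{prop:d}
If $Y$ has a metric of bounded geometry, then $d(\s)=O(V)$ for every $\s$.
\end{prop}

We work in monopole Floer homology \cite{KM}. The isomorphism with Heegaard Floer homology \cite{KLT,CGH} respects absolute gradings \cite{HR,CG}. Hence, up to orientation conventions, $d(\s)$ is the lowest grading in which
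$$i_*:\overline{HM}(Y,\s)\to\widecheck{HM}(Y,\s)$$
is nonzero. Comparisons between spectral flow and the Chern--Simons functional, like the one used here, are familiar from Taubes's work \cite{Taubes}.

\subsection{Spectral estimates}
The next lemma is the estimate of Cheeger and Gromov \cite{CGr}, extended to Dirac operators by Ramachandran \cite{Ram}.

\begin{lemma}\label{lem:eta}
Let $D$ be the odd signature operator, or the Dirac operator of a $\mathrm{spin}^c$ connection whose curvature has uniformly bounded derivatives of each order. For each fixed $\Lambda$, the operator $D$ has $O(V)$ eigenvalues in $[-\Lambda,\Lambda]$. Moreover, $\eta(D)=O(V)$.
\end{lemma}

\begin{proof}
Local heat kernel bounds give $\Tr e^{-D^2}=O(V)$, which proves the first claim. For the second, write
$$\eta(D)=\pi^{-1/2}\int_0^\infty t^{-1/2}\Tr(De^{-tD^2})\,dt .$$
For $t\le1$, the pointwise trace is $O(t^{1/2})$ by \cite{BF}, with a constant controlled by the local geometry. On $t\ge1$, an eigenvalue $\mu$ contributes at most $e^{-\mu^2}$ in absolute value.
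\end{proof}

Every solution $(A,\Psi)$ of the Seiberg--Witten equations on $Y$ has $|\Psi|^2$ bounded in terms of the scalar curvature. The equations and local elliptic regularity then bound all covariant derivatives of $\Psi$ and of the curvature of $A$. So Lemma \ref{lem:eta} applies to $D_A$.

\subsection{Index and energy}
Let $\mathcal L$ be the Chern--Simons--Dirac functional. Since $b_1(Y)=0$, it is gauge invariant, and there is a single reducible solution $(A_0,0)$ up to gauge.

Choose a small admissible perturbation with one reducible critical point. The reducible critical points of the blown-up flow are then $\fa_k$, for $k\in\Z$, ordered by Dirac eigenvalue and boundary-stable exactly when $k\geq0$. Their relative gradings are
\begin{equation}\label{eq:tower}
\gr(\fa_k,\fa_0)=2k\quad(k\ge0),\qquad \gr(\fa_0,\fa_k)=2|k|-1\quad(k<0).
\end{equation}
By compactness, we may take the perturbation so small that each critical point is near an unperturbed solution, in the following sense. The two values of the functional differ by at most $1$. The spectral flow between the two extended Hessians is bounded by the number of eigenvalues of the unperturbed one in $[-1,1]$, which is $O(V)$.

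By the Atiyah--Patodi--Singer theorem \cite{APS}, the absolute grading of $\fa_0$ is a universal linear combination of $\eta(D_{A_0})$ and the signature eta invariant, up to an error bounded by a multiple of $1+\dim\ker D_{A_0}$ (see also \cite{LL2}). Thus
\begin{equation}\label{eq:a0}
\gr^{\Q}(\fa_0)=O(V).
\end{equation}

\begin{lemma}\label{lem:index}
Let $\fb$ be an irreducible critical point.
\begin{itemize}
\item[$(i)$] If there is a trajectory from $\fb$ to some $\fa_k$, then $\gr(\fb,\fa_0)\le CV$.
\item[$(ii)$] If there is a trajectory from some $\fa_k$ to $\fb$, then $\gr(\fa_0,\fb)\le CV$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(A,\Psi)$ be an unperturbed solution near $\fb$. Up to $O(V)$, the grading $\gr(\fb,\fa_0)$ is the index of the linearized equations along any path from $(A,\Psi)$ to $(A_0,0)$. This index is a spectral flow of extended Hessians. We use a path with two legs.

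On the first leg, scale $\Psi$ to zero. The Hessian changes by a zeroth-order operator of norm at most $C$, and at the end it is the sum of $D_A$ and a signature operator. By Lemma \ref{lem:eta}, this leg contributes $O(V)$.

On the second leg, move $A$ linearly to $A_0$. Only the Dirac summand changes. Let $c_1$ be the Chern form of the resulting determinant connection on $[0,1]\times Y$. By \cite{APS} and Lemma \ref{lem:eta}, the real index along this leg is $\frac14\int c_1^2+O(V)$.

At both $(A,\Psi)$ and $(A_0,0)$, the spinor term of $\mathcal L$ vanishes. The formula for topological energy \cite[Section 4.5]{KM} therefore reads
$$2\big(\mathcal L(A,\Psi)-\mathcal L(A_0,0)\big)=-\pi^2\int c_1^2 .$$
Combining these gives
\begin{equation}\label{eq:ie}
\gr(\fb,\fa_0)=-\frac1{2\pi^2}\big(\mathcal L(A,\Psi)-\mathcal L(A_0,0)\big)+O(V).
\end{equation}
The perturbed functional does not increase along trajectories, and all the $\fa_k$ lie over the same reducible. So the difference in \eqref{eq:ie} is at least $-2$ in case $(i)$, and at most $2$ in case $(ii)$. Both claims follow.
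\end{proof}

\subsection{Proof of Proposition \ref{prop:d}}
We use the notation of \cite[Section 22]{KM}. The generators $\fa_k$ of $\bar C$ all have the same parity, so $\bar\partial=0$.

For $k\ge0$, we have $i(\fa_k)=\fa_k$. If this cycle is a boundary in $\check C$, then $\fa_k$ appears in $\partial^o_s\fb$ for some irreducible $\fb$. There is then a trajectory from $\fb$ to $\fa_k$, and $\gr(\fb,\fa_0)=2k+1$. Lemma \ref{lem:index}$(i)$ gives $k\le CV$.

For $k<0$, the term $\partial^u_s\fa_k$ vanishes for grading reasons, so $i(\fa_k)=\partial^u_o\fa_k$. If this is nonzero, then there is a trajectory from $\fa_k$ to some irreducible $\fb$ with $\gr(\fa_0,\fb)=2|k|$. Lemma \ref{lem:index}$(ii)$ gives $|k|\le CV$.

Thus $i_*[\fa_k]$ is nonzero for $k>CV$ and zero for $k<-CV$. Together with \eqref{eq:tower} and \eqref{eq:a0}, this bounds the lowest grading in the image of $i_*$. \qed

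\section{Square-root cancellation}\label{s:sqrt}

Write $\|\cdot\|$ for the $\ell^2$ norm on functions on $\mathrm{Spin}^c(Y)$, with respect to counting measure.

\begin{proof}[Proof of Theorem \ref{thm:sqrt}]
Since $\tau$ has sum zero, \eqref{eq:fourier} and Parseval's identity give
$$M(Y)=\|\tau\| .$$
By Theorem \ref{thm:rus}, $\tau$ differs from $\frac12d-e$ by a constant. It is therefore the orthogonal projection of $\frac12d-e$ onto the functions of sum zero. Using Proposition \ref{prop:d}, we obtain
$$M(Y)\le\|e\|+\tfrac12\|d\|\le\sum_\s|e(\s)|+CV\sqrt h\le\dim\HFr(Y)+CV\sqrt h .$$

Now suppose $h>1$. The linking form is nondegenerate, so it takes a value of some order $m\ge2$ in $\Q/\Z$. Replacing one argument by a multiple, we find $a,b\in H$ with $\lk(a,b)=\lfloor m/2\rfloor/m$, which lies in $[\frac13,\frac12]$. By \eqref{eq:link}, the corresponding second difference of $\tau$ has absolute value at least $\frac13$ at every $\s$. Its norm is thus at least $\sqrt h/3$. That norm is also at most $4\|\tau\|$, so $M(Y)\ge\sqrt h/12$.
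\end{proof}

\section{Large injectivity radius}\label{s:thick}

In this section the hyperbolic rational homology spheres $Y_n$ converge to $\mathbb H^3$. Then $V_n\to\infty$. We drop the index $n$, and every $o(V)$ is uniform in the character.

\subsection{Analytic torsion estimates}
The following argument is standard in the study of torsion growth \cite{BV,7s,BD}. For finite covers, an upper bound like $(ii)$ is due to L\^e \cite{Le}. We give the proof because we need uniformity in $\chi$.

\begin{prop}\label{prop:an}
For each fixed $\delta>0$, the following hold.
\begin{itemize}
\item[$(i)$] If $S_\delta(\chi)<\infty$, then $\mathcal A(\chi)\ge\frac{V}{6\pi}-\frac12S_\delta(\chi)-o(V)$.
\item[$(ii)$] $\log h\le\frac V{6\pi}+o(V)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $k_p(t)$ be the pointwise trace of the heat kernel on $p$-forms on $\mathbb H^3$, and fix $t_0\ge\max(1,1/\delta)$.

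\smallskip
\emph{Small times.} The twisted heat kernel of $Y$ is a sum over $\pi_1(Y)$ of translates of the kernel of $\mathbb H^3$, with coefficients of modulus $1$. For $t\le t_0$, a translate at distance $\ell\ge2\varepsilon$ has size at most $C'e^{-\ell^2/5t}$, where $C'$ depends on $t_0$ and $\varepsilon$ \cite[Lemma 3.8]{BV}. At most $Ce^{2\ell}$ translates lie within distance $\ell$. So at a point $x$, the nontrivial translates contribute at most $C''e^{-c\,\inj(x)^2/t}$. Since $Y$ converges to $\mathbb H^3$, it follows that
\begin{equation}\label{eq:small}
\int_0^{t_0}\big|\Tr e^{-t\Delta_{p,\chi}}-Vk_p(t)\big|\frac{dt}t=o(V),
\qquad
\Tr e^{-t_0\Delta_{p,\chi}}=Vk_p(t_0)+o(V).
\end{equation}

By the Hodge decomposition, $\mathcal A(\chi)$ is the regularized integral of
$$-\big(\tfrac12\Tr e^{-t\Delta_{1,\chi}}-\tfrac32\Tr e^{-t\Delta_{0,\chi}}\big)\frac{dt}{t}$$
over $t>0$, with zero modes removed. The same regularized integral of $-(\frac12k_1-\frac32k_0)\,dt/t$ equals $1/6\pi$, and $k_p(t)=O(t^{-1/2})$ as $t\to\infty$ (see \cite{Luck}). The zero mode of the trivial character changes the integral over $(0,t_0]$ by an amount depending only on $t_0$. So \eqref{eq:small} gives
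\begin{equation}\label{eq:split}
\mathcal A(\chi)=\frac V{6\pi}-\frac12I_1(\chi)+I_0(\chi)+O(t_0^{-1/2}V)+o(V),
\end{equation}
where the constant in $O(\cdot)$ is independent of $t_0$, and
$$I_1(\chi):=\int_{t_0}^\infty\Tr e^{-t\Delta^*_\chi}\frac{dt}t,\qquad
I_0(\chi):=\int_{t_0}^\infty{\Tr}'e^{-t\Delta_{0,\chi}}\frac{dt}t .$$
Both integrals are nonnegative.

\smallskip
\emph{Proof of $(i)$.} For $x>0$, we have $\int_x^\infty e^{-u}\,du/u\le\log^+(1/x)+e^{-x}$. Apply this with $x=t_0\lambda_j(\chi)$ and sum over $j$. Since $t_0\geq1/\delta$, we get
$$I_1(\chi)\le S_\delta(\chi)+\Tr e^{-t_0\Delta_{1,\chi}}\le S_\delta(\chi)+O(t_0^{-1/2}V)+o(V).$$
Insert this in \eqref{eq:split}, discard $I_0$, and let $t_0\to\infty$.

\smallskip
\emph{Proof of $(ii)$.} A maximal $\varepsilon$-separated set in $Y$ gives a connected graph of bounded degree, on $N\asymp V$ vertices. For $1\le j<N$, a spanning tree of this graph can be cut into at most $j$ subtrees, each of size at most $CN/j$. A tree on $m$ vertices has spectral gap at least $m^{-2}$. So the $j$-th positive eigenvalue of the graph is at least $cj^2/N^2$. By \cite{Mantuano}, the same bound holds for the $j$-th positive eigenvalue of $\Delta_0$, with a different $c$. All later eigenvalues are then at least $c$. Thus for $t\ge1$,
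$${\Tr}'e^{-t\Delta_0}\le\sum_{j\ge1}e^{-ctj^2/N^2}+e^{-c(t-1)}\Tr e^{-\Delta_0}\le CVt^{-1/2}.$$
Hence $I_0(1)=O(t_0^{-1/2}V)$. Insert this in \eqref{eq:split}, discard $I_1$, and let $t_0\to\infty$. The claim follows because $\log h=\mathcal A(1)+\log V$.
\end{proof}

Part $(ii)$ and Theorem \ref{thm:sqrt} combine to give
\begin{equation}\label{eq:key}
\dim\HFr(Y)\;\ge\;M(Y)-e^{V/12\pi+o(V)} .
\end{equation}

\subsection{Proof of Theorem \ref{thm:thick}}
For part $(i)$, set $\rho:=\frac1{6\pi}-\frac\sigma2$, so that $\rho>\frac1{12\pi}$. For large $n$, the average $\bar S_\delta(Y)$ is finite, so every nontrivial character is acyclic. Put
$$a(\chi):=\frac V{6\pi}-\frac12S_\delta(\chi)\le\frac V{6\pi},$$
and let $\bar a$ be the average of $a$ over all characters. Then $\bar a\ge\rho V-o(V)$. By \eqref{eq:CM} and Proposition \ref{prop:an}$(i)$,
\begin{equation}\label{eq:lower}
\log h\ge a(1)-o(V),\qquad\log T(\chi)\ge a(\chi)-o(V)\quad(\chi\ne1).
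\end{equation}
If $h=1$, then $\bar a=a(1)\le o(V)$. So $h\ge2$ for large $n$.

Let $a'$ be the average of $a$ over the nontrivial characters. We claim that $a'\ge\bar a-o(V)$. If $a(1)\le\bar a$, then $a'\ge\bar a$. Otherwise, \eqref{eq:lower} shows that $h\ge e^{\rho V-o(V)}$, and then
$$a'=\bar a-\frac{a(1)-\bar a}{h-1}\ge\bar a-\frac{V}{6\pi(h-1)}=\bar a-o(V).$$
This proves the claim.

The inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:amgm}
M(Y)^2\;\ge\;\frac{h-1}h\Big(\prod_{\chi\ne1}T(\chi)\Big)^{2/(h-1)} .
\end{equation}
By \eqref{eq:lower} and the claim, $M(Y)\ge e^{\rho V-o(V)}$. Since $\rho>\frac1{12\pi}$, part $(i)$ follows from \eqref{eq:key}.

If part $(ii)$ failed, then some subsequence would satisfy the hypothesis of part $(i)$, and its late terms would not be L-spaces. \qed

\section{Abelian covers}\label{s:covers}

\begin{proof}[Proof of Corollary \ref{cor:halve}]
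If $h=1$, the left side is zero, and the right side is nonnegative once $C$ is large enough. Assume $h\ge2$. Theorem \ref{thm:sqrt} and \eqref{eq:amgm} give
$$\sum_{\chi\ne1}\log T(\chi)\le\frac{h-1}2\log(2C^2V^2h).$$
After enlarging $C$, the logarithm on the right is positive. Lemma \ref{lem:cover} now yields
$$\frac1h\log|H_1(\Yab)|\le\frac{2\log h}h+\frac12\log h+\log V+\frac12\log(2C^2).$$
The first term on the right is less than $1$. Divide by $V$, and recall that $\vol(\Yab)=hV$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:growth}]
Since $\rho>0$, we have $h\ge2$ for large $n$. By Lemma \ref{lem:cover},
$$\frac1h\sum_{\chi\ne1}\log T(\chi)=\frac1h\log|H_1(\Yab)|-\frac{2\log h}h\ge\rho V-o(V).$$
This is positive for large $n$, so the same lower bound holds with $\frac1{h-1}$ in place of $\frac1h$. Then \eqref{eq:amgm} gives $M(Y)\ge e^{\rho V-o(V)}$, and \eqref{eq:key} completes the proof.
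\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:double}]
Let $\chi$ have order two, and suppose the associated double cover is a rational homology sphere. Then $\chi$ is acyclic, so the groups $H_*(Y;\Z_\chi)$ are finite. We have $H_0(Y;\Z_\chi)=\Z/2$ and $H_3(Y;\Z_\chi)=0$. Poincar\'e duality and universal coefficients give $H_2(Y;\Z_\chi)=\Z/2$. The torsion of a rationally acyclic complex of free abelian groups is the alternating product of the orders of its homology groups, so
$$T(\chi)=\tfrac14\,|H_1(Y;\Z_\chi)| .$$
The local system $\Z_\chi\otimes\F$ is trivial. Universal coefficients therefore give
$$\dim\big(H_1(Y;\Z_\chi)\otimes\F\big)=r-1,$$
whence $T(\chi)\ge2^{r-3}$. If there are $m$ such characters, then Theorem \ref{thm:sqrt} gives
$$m\cdot4^{r-3}\le hM(Y)^2\le C^2V^2h^2. \qedhere$$
\end{proof}

\end{document}
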